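\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{ass}{Assumption 1}

\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the convergence of simple random walks on discrete trees to Brownian motion on the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon proved that simple random walks on ordered graph trees converge to Brownian motion on the continuum random tree whenever the search-depth functions of the trees converge to the Brownian excursion. We give a short, elementary proof of the quenched and annealed forms of this theorem. It rests on the fact that, on a tree, integration against the distance inverts the generator of the walk. This one identity supplies both the tightness of the walks and the identification of their limit. The argument applies to every continuous limiting excursion.
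\end{abstract}

\section{Introduction}

Our purpose is to give a simple proof that the scaling limit of a discrete tree determines the scaling limit of the simple random walk upon it. The principal example is a critical, finite variance Galton-Watson tree conditioned on its size, which rescales to the continuum random tree of Aldous \cite{Aldous3}. Aldous conjectured in \cite{Aldous2} that the walks converge to a Brownian motion on this tree. The process was constructed by Krebs \cite{Krebs}, and the conjecture was proved by Croydon \cite{Cro08}, who approximated the trees by sub-trees with finitely many leaves and controlled the resulting time-changes through the convergence of local times.

More general theorems, with more economical proofs, have appeared since, and two of them are the closest predecessors of this article. Athreya, L\"ohr and Winter \cite{ALW} treat variable speed walks on metric trees. They prove tightness, and then show that each limit point is a strong Markov process with the correct occupation measures up to hitting times. Croydon \cite{Cro18} extends their result to resistance forms, obtaining tightness from estimates on local times, and convergence of semigroups from that of the resolvents of killed processes. Related approaches appear in \cite{Cao, CHK}, and rates of convergence in \cite{Oishi}. We take from \cite{ALW, Cro18} the guiding principle that the processes converge because their Green kernels are explicit functions of the metric.

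The simplification here comes from using the metric to write down martingales for the discrete time walk itself. If $f$ has mean zero under the stationary law $\pi$ of a walk on a tree, then the generator maps $\int d(\cdot,z)f(z)\pi(dz)$ to a fixed multiple of $f$. Optional stopping for one such function proves tightness. Every resolvent of the limiting diffusion is, up to a constant, a function of the same kind, and this identifies the limit. We need no local times, heat kernels, Dirichlet form calculations, approximating sub-trees or continuous time chains, and no convergence of hitting times or equicontinuity of semigroups. The identity is a form of the formula of Graham and Lov\'asz \cite{GL} for the inverse of the distance matrix of a tree, and the passage from martingales to a limit theorem is the classical method of Stroock and Varadhan \cite{SV}, see also \cite[Chapter 4]{EK}. (Inverses of generators on mean-zero functions are also used, through their spectral theory, for stationary walks on planar maps in \cite{OAI}.) Apart from the definitions of the objects involved, we assume only textbook probability.

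We keep the framework of \cite{Cro08}. Let $(l^1,\|\cdot\|)$ be the space of summable real sequences. Write $\mathcal{K}(l^1)$ for its non-empty compact subsets, with the Hausdorff topology, and $\mathcal{M}_1(E)$ for the Borel probability measures on a space $E$, with the weak topology. An \emph{isometric embedding} of a triple consisting of a metric space, a measure and a law on paths is its image under a distance-preserving map into $l^1$, discrete time paths being interpolated linearly. Embedded objects carry a tilde. For a set $K$, measure $\nu$ and path $f\in C(\R_+,l^1)$, put
\[\Theta_n(K,\nu,f):=\left(n^{-1/2}K,\ \nu(n^{1/2}\cdot),\ (n^{-1/2}f(tn^{3/2}))_{t\in[0,1]}\right).\]
When the third entry is a law on paths, $\Theta_n$ replaces it by its image under the same rescaling.

Throughout, $\T_n$ is a rooted ordered graph tree on $n\geq2$ vertices, with search-depth function $w_n$ and uniform probability measure $\mu_n$, and $\bP^{\T_n}_\rho$ is the law of the discrete time simple random walk on $\T_n$ started from the root $\rho$. Let $\W$ be the set of $w\in C([0,1],\R_+)$ that vanish precisely at $0$ and $1$. Each $w\in\W$ codes a measured real tree $(\T_w,\mu_w)$, and $\bP^{\T_w,\mu_w}_\rho$ is the law of the Brownian motion on it, started from the root. These objects are defined in Section \ref{prelim}, where we also describe the embeddings determined by a dense sequence $u=(u_k)_{k\geq1}$ in $[0,1]$.

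\begin{thm}\label{quenched}
Suppose that $n^{-1/2}w_n\rightarrow w$ in $C([0,1],\R_+)$, where $w\in\W$, and let $u$ be a dense sequence in $[0,1]$. Then the isometric embeddings of $(\T_n,\mu_n,\bP^{\T_n}_\rho)$ and $(\T_w,\mu_w,\bP^{\T_w,\mu_w}_\rho)$ determined by $u$ satisfy
\[\Theta_n\left(\tilde{\T}_n,\tilde{\mu}_n,\tilde{\bP}^{\T_n}_\rho\right)\rightarrow\left(\tilde{\T},\tilde{\mu},\tilde{\bP}^{\T}_\rho\right)\]
in $\mathcal{K}(l^1)\times\mathcal{M}_1(l^1)\times\mathcal{M}_1(C([0,1],l^1))$.
\end{thm}

The normalised Brownian excursion $W$ lies in $\W$ almost-surely. Hence this is \cite[Theorem 1.1]{Cro08}, with the set $\W^*$ of typical excursions that appears there taken to be all of $\W$.

For the annealed statement, let the trees $\T_n$ be random, with search-depth functions $W_n$. Let $U$ be a sequence of independent uniform variables on $[0,1]$, independent of $W$ and of the trees. Building the embedded triples from $(W_n,U)$ and $(W,U)$, we define laws $\mathbb{P}_n$ and $\mathbb{P}$ by
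\begin{align*}
\mathbb{P}_n(A\times B\times C)&:=\bE\left(\mathbf{1}_{\{\tilde{\T}_n\in A,\ \tilde{\mu}_n\in B\}}\tilde{\bP}^{\T_n}_\rho(C)\right),\\
\mathbb{P}(A\times B\times C)&:=\bE\left(\mathbf{1}_{\{\tilde{\T}\in A,\ \tilde{\mu}\in B\}}\tilde{\bP}^{\T}_\rho(C)\right).
\end{align*}
The following is \cite[Theorem 1.2]{Cro08}, and $\Rightarrow$ denotes convergence in distribution.

\begin{thm}\label{annealed}
If $n^{-1/2}W_n\Rightarrow W$ in $C([0,1],\R_+)$, then the laws above are well-defined, and $\mathbb{P}_n\circ\Theta_n^{-1}\rightarrow\mathbb{P}$ weakly on $\mathcal{K}(l^1)\times\mathcal{M}_1(l^1)\times C([0,1],l^1)$.
\end{thm}

The exponent $1/2$ plays no part in the argument. For any $a_n\rightarrow\infty$, the proofs are unchanged if $n^{1/2}$ and $n^{3/2}$ are replaced by $a_n$ and $na_n$, which is the scaling considered in \cite{Cro10}. We do not address the non-compact spaces or discontinuous limits covered by \cite{ALW, Cro18}.

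Section \ref{prelim} contains the definitions, three short lemmas and an overview. Trees and measures are dealt with in Section \ref{trees}, and tightness in Section \ref{tight}. Theorems \ref{quenched} and \ref{annealed} are proved in Sections \ref{quensec} and \ref{annsec}, respectively.

\section{Preliminaries}\label{prelim}

\subsection{Abstract trees and embeddings}

For $w\in C([0,1],\R_+)$ and $s,t\in[0,1]$, set
\[m_w(s,t):=\min_{r\in[s\wedge t,s\vee t]}w(r),\qquad d_w(s,t):=w(s)+w(t)-2m_w(s,t).\]
When $w\in\W$, identifying points at $d_w$-distance zero gives the compact real tree $\T_w$. We write $[s]$ for the class of $s$, and $d$ for the metric. The root is $\rho:=[0]$, and $\mu_w$ is the image of Lebesgue measure $\lambda$ under $s\mapsto[s]$; it has full support.

Say that $u\in[0,1]^{\mathbb{N}}$ \emph{spans} $w$ if $\sup_km_w(s,u_k)=w(s)$ for all $s$. By continuity, a dense sequence spans every $w$. If $u$ spans $w$, put $M_0(s):=0$, $M_k(s):=\max_{j\leq k}m_w(s,u_j)$, and
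\[\Psi_{w,u}(s):=\left(M_k(s)-M_{k-1}(s)\right)_{k\geq1}.\]
The entries of this sequence are non-negative, and their sum is $w(s)$.

\begin{lem}\label{embed}
Suppose that $u$ spans $w$.\\
(a) For all $s,t\in[0,1]$, we have $\|\Psi_{w,u}(s)-\Psi_{w,u}(t)\|=d_w(s,t)$.\\
(b) If $u^n$ spans $w^n$, $w^n\rightarrow w$ uniformly and $u^n_k\rightarrow u_k$ for each $k$, then $\Psi_{w^n,u^n}\rightarrow\Psi_{w,u}$ in $C([0,1],l^1)$.
\end{lem}
\begin{proof}
(a) Let $m:=m_w(s,t)$. For any $r$, the two smallest of $m$, $m_w(s,r)$ and $m_w(t,r)$ are equal, as one of the three intervals involved is the union of the other two. So $m_w(s,r)\wedge m=m_w(t,r)\wedge m$, and at most one of $m_w(s,r)$, $m_w(t,r)$ exceeds $m$. By the first fact,
\[M_k(s)-M_k(t)=(M_k(s)\vee m)-(M_k(t)\vee m),\qquad k\geq0.\]
The two sequences on the right increase from $m$ to $w(s)$ and $w(t)$, respectively, and by the second fact they never increase at the same index. The absolute differences of their increments therefore sum to $(w(s)-m)+(w(t)-m)$.

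(b) Let $s_n\rightarrow s$. Each entry of $\Psi_{w^n,u^n}(s_n)$ converges to the corresponding entry of $\Psi_{w,u}(s)$, and the sums $w^n(s_n)$ converge to $w(s)$. Scheff\'e's lemma gives convergence in $l^1$. Since $\Psi_{w,u}$ is continuous by (a), and the sequence $s_n$ was arbitrary, the convergence is uniform.
\end{proof}

For $w\in\W$ and a dense sequence $u$, we embed $\T_w$ by $[s]\mapsto\Psi_{w,u}(s)$, which sends $\rho$ to $0$. Note that $M_k(s)$ is the length of that part of the path from $\rho$ to $[s]$ which lies in the sub-tree spanned by $\rho,[u_1],\dots,[u_k]$. Thus $\Psi_{w,u}$ lays the $k$th branch along the $k$th coordinate direction. It is a closed form of the sequential embedding of \cite[Section 2.2]{Aldous3}, which is the one used in \cite{Cro08}.

\subsection{Processes on abstract trees}

Fix $w\in\W$, and write $(\T,\mu)$ for $(\T_w,\mu_w)$. Brownian motion on $(\T,\mu)$ is defined in \cite[Section 5.2]{Aldous2} by a list of properties, of which we need only the following. It is a strong Markov process $((X_t)_{t\geq0},(\bP_x)_{x\in\T})$ with continuous paths such that, for $x\neq y$ and bounded measurable $f$,
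\begin{equation}\label{occ}
\bE_x\int_0^{\sigma_y}f(X_t)dt=\int_\T\left(d(x,y)+d(y,z)-d(x,z)\right)f(z)\mu(dz),
\end{equation}
where $\sigma_y$ is the hitting time of $y$. (The kernel is twice the distance from $y$ to the branch point of $x$, $y$ and $z$.) The existence of this process, which the statement of Theorem \ref{quenched} presupposes, is known for every compact real tree with a finite measure of full support \cite[Theorems 1 and 2, Proposition 1.9]{AEW}. Let $P_tg(x):=\bE_xg(X_t)$ and $R_\alpha g:=\int_0^\infty e^{-\alpha t}P_tg\,dt$.

\begin{lem}\label{resolvent}
Let $g\in C(\T)$ and $\alpha>0$, and put $v:=R_\alpha g$ and $f:=\alpha v-g$. Then $\mu(f)=0$, and there is a constant $c$ such that
\begin{equation}\label{rep}
v(x)=c+\int_\T d(x,z)f(z)\mu(dz),\qquad\forall x\in\T.
\end{equation}
\end{lem}
\begin{proof}
We start with Dynkin's formula. The bounded process $Z_t:=\int_t^\infty e^{-\alpha(s-t)}g(X_s)ds$ satisfies $Z_t'=\alpha Z_t-g(X_t)$. Let $x\neq y$, so that $\bE_x\sigma_y<\infty$ by (\ref{occ}). We have $\bE_xZ_0=v(x)$, and the strong Markov property gives $\bE_xZ_{\sigma_y}=v(y)$ and $\bE_x(Z_t\mathbf{1}_{\{t<\sigma_y\}})=\bE_x(v(X_t)\mathbf{1}_{\{t<\sigma_y\}})$. Integrating $Z'$ over $[0,\sigma_y]$ and taking expectations, we obtain
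\[v(y)-v(x)=\bE_x\int_0^{\sigma_y}f(X_t)dt=d(x,y)\mu(f)+\int_\T\left(d(y,z)-d(x,z)\right)f(z)\mu(dz).\]
Adding the same equation with $x$ and $y$ exchanged shows that $\mu(f)=0$, and then the equation itself is (\ref{rep}).
\end{proof}

\subsection{Discrete trees}

The depth-first search of $\T_n$ starts and ends at $\rho$, and crosses each edge once in each direction. Denote the vertices it visits, in order, by $\hat{w}_n(i/2n)$, $1\leq i\leq2n-1$, and set $\hat{w}_n(0)=\hat{w}_n(1):=\rho$. At the \emph{grid points} $i/2n$, the search-depth function $w_n$ is the graph distance from $\rho$ to $\hat{w}_n$, and between them it is linear. For grid points $s$ and $t$, the graph distance from $\hat{w}_n(s)$ to $\hat{w}_n(t)$ is $d_{w_n}(s,t)$.

As in \cite{Cro08}, let $\gamma_n$ fix the grid points, and send the interior of each grid interval to the endpoint at which $w_n$ is larger (the left one in the case of a tie). A vertex other than $\rho$ is selected by $\hat{w}_n\circ\gamma_n$ on the two intervals during which the edge to its parent is crossed, and $\rho$ is selected on the first and last intervals. Hence
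\begin{equation}\label{unif}
\mu_n=\lambda\circ(\hat{w}_n\circ\gamma_n)^{-1}.
\end{equation}

Given a dense sequence $u$, put $u^n_k:=\gamma_n(u_k)$. This sequence spans $w_n$, because $m_{w_n}(s,u^n_k)=w_n(s)$ whenever $u_k$ is interior to a grid interval containing $s$. By Lemma \ref{embed}(a), the formula $\psi_n(\hat{w}_n(s)):=\Psi_{w_n,u^n}(s)$, for grid points $s$, defines a distance-preserving map $\psi_n:\T_n\rightarrow l^1$. This is the embedding of $\T_n$ determined by $u$. Its rescaled version is described by
\[F_n:=n^{-1/2}\Psi_{w_n,u^n}=\Psi_{n^{-1/2}w_n,u^n},\qquad V_n:=n^{-1/2}\psi_n(\T_n)=\{F_n(i/2n):1\leq i\leq2n-2\}.\]
We regard $V_n$ as a copy of the graph $\T_n$ with edges of length $n^{-1/2}$. The search leaves each vertex $x$ exactly $\deg(x)$ times, and so the stationary law of the walk on $V_n$ is
\begin{equation}\label{pi}
\pi_n:=\sum_{x\in V_n}\frac{\deg(x)}{2n-2}\delta_x=\frac{1}{2n-2}\sum_{i=1}^{2n-2}\delta_{F_n(i/2n)}.
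\end{equation}

\subsection{Discrete processes}

Let $Y^n=(Y^n_t)_{t\geq0}$ be the simple random walk on $V_n$ that takes its steps at the multiples of
\[h_n:=\frac{n^{-1/2}}{n-1},\]
and is interpolated linearly in $l^1$. Its law when started from $x$ is $\bP^n_x$; unless otherwise indicated, it starts from $0$. For a function $f$ on $V_n$, define
\[D_nf(x):=\int\|x-z\|f(z)\pi_n(dz),\qquad x\in l^1.\]

\begin{lem}\label{mart}
If $\pi_n(f)=0$, then for any starting point
\[D_nf(Y^n_{mh_n})-h_n\sum_{j=0}^{m-1}f(Y^n_{jh_n}),\qquad m\geq0,\]
is a martingale in the filtration of the walk.
\end{lem}
\begin{proof}
Let $x,z\in V_n$. If $z\neq x$, then one neighbour of $x$ is a step closer to $z$ than $x$ is, and the rest are a step further away. If $z=x$, then all are a step further away. Thus
\[\sum_{y\sim x}\left(\|y-z\|-\|x-z\|\right)=n^{-1/2}\left(\deg(x)-2+2\cdot\mathbf{1}_{\{z=x\}}\right).\]
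Integrate this against $f(z)\pi_n(dz)$. The term $\deg(x)-2$ disappears since $\pi_n(f)=0$, leaving
\[\frac{1}{\deg(x)}\sum_{y\sim x}\left(D_nf(y)-D_nf(x)\right)=\frac{2n^{-1/2}f(x)\pi_n(\{x\})}{\deg(x)}=h_nf(x).\qedhere\]
\end{proof}

\subsection{Overview of proof}

Lemma \ref{embed} shows that the curves $F_n$ converge uniformly, from which all the geometry we need can be read off. Lemma \ref{mart} is then used twice. With $f$ the centred indicator of a small ball, it shows that the walk cannot travel far in a short time. With $f$ as in Lemma \ref{resolvent}, it shows that any limit of the walks has the resolvent of $X$. For the next three sections we work under the following hypothesis.

\begin{ass}
The sequence $u$ is dense in $[0,1]$, and $n^{-1/2}w_n\rightarrow w$ uniformly for some $w\in\W$.
\end{ass}

\section{Convergence of trees and measures}\label{trees}

Write $B(x,r)$ for the closed ball in $l^1$ of radius $r$ about $x$.

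\begin{propn}\label{geom}
Under Assumption 1, the following hold.\\
(a) $V_n\rightarrow\tilde{\T}$ in $\mathcal{K}(l^1)$, and both $\tilde{\mu}_n(n^{1/2}\cdot)$ and $\pi_n$ converge weakly to $\tilde{\mu}$.\\
(b) There is a compact set $K\subseteq l^1$ containing $\tilde{\T}$ and the paths of all the processes $Y^n$.\\
(c) For each $r>0$, there exists $\kappa(r)>0$ such that $\pi_n(B(x,r))\geq\kappa(r)$ for all $n$ and $x\in V_n$.
\end{propn}
\begin{proof}
Since $|\gamma_n(t)-t|\leq1/2n$, Lemma \ref{embed}(b) shows that $F_n$, and hence also $F_n\circ\gamma_n$, converges uniformly to $F:=\Psi_{w,u}$. As $\tilde{\T}=F([0,1])$ and $\tilde{\mu}=\lambda\circ F^{-1}$, part (a) follows from the definition of $V_n$, (\ref{unif}) and (\ref{pi}).

By uniform convergence, the union $A$ of the ranges of $F$ and all the $F_n$ is compact. For (b), take $K:=\{\theta x+(1-\theta)y:x,y\in A,\ \theta\in[0,1]\}$.

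The $F_n$ are also equicontinuous, so there exists $\kappa\in(0,1]$ such that $\|F_n(s)-F_n(t)\|\leq r$ for all $n$ whenever $|s-t|\leq\kappa$. For each $i\in\{1,\dots,2n-2\}$, at least $(2n-2)\kappa$ indices $j$ in the same range satisfy $|i-j|\leq2n\kappa$. By (\ref{pi}), this proves (c).
\end{proof}

\section{Tightness of discrete processes}\label{tight}

Let $\tau_\varepsilon$ be the first multiple $t$ of $h_n$ at which $\|Y^n_t-Y^n_0\|\geq\varepsilon$, with $\tau_\varepsilon=\infty$ if there is none. The next estimate takes the place of the hitting time bounds of \cite[Section 4]{ALW} and \cite[Section 4]{Cro18}.

\begin{lem}\label{exit}
Under Assumption 1, for all $\varepsilon,r,t>0$,
\[p_\varepsilon(t):=\sup_n\max_{x\in V_n}\bP^n_x(\tau_\varepsilon\leq t)\leq\frac{2r+t/\kappa(r)}{\varepsilon\kappa(\varepsilon/2)}.\]
In particular, $p_\varepsilon(t)\rightarrow0$ as $t\rightarrow0$.
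\end{lem}
\begin{proof}
Fix $x\in V_n$, and let $B:=B(x,r)$ and $f:=\mathbf{1}_B/\pi_n(B)-1$. Then $\pi_n(f)=0$ and $f\leq1/\kappa(r)$. Stopping the martingale of Lemma \ref{mart} at time $\tau:=\tau_\varepsilon\wedge(h_n\lfloor t/h_n\rfloor)$ gives
\begin{equation}\label{stop}
\bE^n_x\left(D_nf(Y^n_\tau)-D_nf(x)\right)\leq t/\kappa(r).
\end{equation}
For $y\in V_n$ and $z\in B$, we have $\|y-z\|-\|x-z\|\geq\|x-y\|-2r$, and so
\[D_nf(y)-D_nf(x)+2r\geq\int\left(\|x-y\|+\|x-z\|-\|y-z\|\right)\pi_n(dz).\]
By the triangle inequality, the integrand is non-negative, and is also at least $2\|x-y\|-2\|y-z\|$. If $\|x-y\|\geq\varepsilon$, it is therefore at least $\varepsilon$ on $B(y,\varepsilon/2)$. Hence
\[D_nf(y)-D_nf(x)+2r\geq\varepsilon\kappa(\varepsilon/2)\mathbf{1}_{\{\|x-y\|\geq\varepsilon\}}.\]
Set $y=Y^n_\tau$ and apply (\ref{stop}) to obtain the bound. For the last claim, let $t\rightarrow0$ and then $r\rightarrow0$.
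\end{proof}

The step from exit times to tightness is standard (cf.\ \cite[Section 1.4]{SV}), but we include it for completeness.

\begin{propn}\label{tightness}
Under Assumption 1, the laws of the processes $Y^n$ are tight in $C(\R_+,K)$.
\end{propn}
\begin{proof}
Fix $\varepsilon,R>0$. Let $S_0:=0$, and let $S_{i+1}$ be the first multiple of $h_n$ after $S_i$ at which $Y^n$ is at distance at least $\varepsilon$ from $Y^n_{S_i}$. Choose $t_0>0$ with $p_\varepsilon(t_0)\leq1/2$, so that $\bE^n_xe^{-\tau_\varepsilon}\leq q:=(1+e^{-t_0})/2<1$ for all $n$ and $x$. By the strong Markov property, $\bP^n_0(S_i\leq R)\leq e^R\bE^n_0e^{-S_i}\leq e^Rq^i$, and so
\[\bP^n_0\left(S_i\leq R\mbox{ and }S_{i+1}-S_i\leq\delta\mbox{ for some }i\geq0\right)\leq\frac{e^Rp_\varepsilon(\delta)}{1-q}.\]
Off this event, a sub-interval of $[0,R]$ of length at most $\delta$ contains at most one of the $S_i$. Between $S_i$ and $S_{i+1}$, the path stays within $\varepsilon+n^{-1/2}$ of $Y^n_{S_i}$. Consequently
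\[\bP^n_0\left(\sup_{s,t\leq R:\:|s-t|\leq\delta}\|Y^n_s-Y^n_t\|>3(\varepsilon+n^{-1/2})\right)\leq\frac{e^Rp_\varepsilon(\delta)}{1-q},\]
which tends to zero with $\delta$, uniformly in $n$. Since $K$ is compact, this is the Arzel\`a-Ascoli criterion for tightness (see \cite[Chapter 16]{Kallenberg}).
\end{proof}

\section{Convergence of quenched law}\label{quensec}

In this section we identify $(\T,\mu)$ with $(\tilde{\T},\tilde{\mu})$, so that $d(x,z)=\|x-z\|$ and $X$ takes values in $l^1$.

\begin{propn}\label{conv}
Under Assumption 1, $Y^n\Rightarrow X$ in $C(\R_+,l^1)$, where $X$ is started from $0$.
\end{propn}
\begin{proof}
By Proposition \ref{tightness}, it is enough to identify the limit $Y$ of a subsequence that converges in distribution. By Skorohod's representation theorem, we may suppose that $Y^n\rightarrow Y$ locally uniformly along this subsequence, almost-surely. Then $Y_0=0$, and $Y$ takes values in $\T$ by Proposition \ref{geom}(a).

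Let $g\in C(K)$ and $\alpha>0$, and take $v$, $f$ and $c$ from Lemma \ref{resolvent}, applied to $g|_\T$. The right-hand side of (\ref{rep}) extends $v$ to a Lipschitz function on $K$, and $f=\alpha v-g$ then extends continuously to $K$ as well. Put
\[f_n:=f-\pi_n(f),\qquad v_n:=c+D_nf_n.\]
Since $\pi_n\rightarrow\mu$ weakly and $\mu(f)=0$, we have $f_n\rightarrow f$ uniformly and $v_n\rightarrow v$ pointwise on $K$. The $v_n$ have the common Lipschitz constant $2\sup_K|f|$, so they too converge uniformly on $K$.

Fix $s,t\geq0$, and a bounded continuous function $\Phi$ of the restriction of a path to $[0,s]$. Let $i_n:=\lceil s/h_n\rceil$ and $j_n:=\lceil(s+t)/h_n\rceil$. As $\Phi(Y^n)$ is determined by the first $i_n$ steps of the walk, Lemma \ref{mart} gives
\[\bE\left[\Phi(Y^n)\left(v_n(Y^n_{j_nh_n})-v_n(Y^n_{i_nh_n})-h_n\sum_{j=i_n}^{j_n-1}f_n(Y^n_{jh_n})\right)\right]=0.\]
By bounded convergence,
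\[\bE\left[\Phi(Y)\left(v(Y_{s+t})-v(Y_s)-\int_0^t(\alpha v-g)(Y_{s+r})dr\right)\right]=0.\]
In other words, the bounded continuous functions $\varphi(t):=\bE[\Phi(Y)v(Y_{s+t})]$ and $\chi(t):=\bE[\Phi(Y)g(Y_{s+t})]$ satisfy $\varphi'=\alpha\varphi-\chi$. Integrating $(e^{-\alpha t}\varphi(t))'=-e^{-\alpha t}\chi(t)$, and recalling that $v=R_\alpha g$ on $\T$, we find that
\[\int_0^\infty e^{-\alpha t}\chi(t)dt=\varphi(0)=\int_0^\infty e^{-\alpha t}\,\bE\left[\Phi(Y)P_tg(Y_s)\right]dt.\]
This holds for every $\alpha>0$, and both integrands are continuous in $t$. By the uniqueness of Laplace transforms,
\[\bE\left[\Phi(Y)g(Y_{s+t})\right]=\bE\left[\Phi(Y)P_tg(Y_s)\right],\qquad\forall t\geq0.\]
As $s$, $\Phi$ and $g$ were arbitrary, $Y$ is a Markov process with transition function $(P_t)_{t\geq0}$. It starts from $0$ and is continuous, and so it has the law of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
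The first two coordinates converge by Proposition \ref{geom}(a). The third coordinate of $\Theta_n(\tilde{\T}_n,\tilde{\mu}_n,\tilde{\bP}^{\T_n}_\rho)$ is the law of $(Y^n_{tn^{3/2}h_n})_{t\in[0,1]}$. Since $n^{3/2}h_n=n/(n-1)\rightarrow1$, it converges to $\tilde{\bP}^\T_\rho$ by Proposition \ref{conv}.
\end{proof}

\section{Measurability and convergence of annealed law}\label{annsec}

\begin{proof}[Proof of Theorem \ref{annealed}]
By Skorohod's representation theorem, we may suppose that $n^{-1/2}W_n\rightarrow W$ almost-surely, with $U$ independent of all these functions. The dense sequences form a Borel set $\mathcal{U}$, and $U\in\mathcal{U}$ almost-surely.

We first check measurability. For $u\in\mathcal{U}$, the embedded discrete triple is determined by $\T_n$ and the vertices $\hat{w}_n(u^n_k)$, listed until every vertex has appeared. It therefore takes countably many values, each on a Borel set of pairs $(w_n,u)$, and so $\mathbb{P}_n$ is well-defined. Next, let $\mathcal{S}_n$ be the finite set of functions $n^{-1/2}w_n$ arising from $n$-vertex trees, and let $\W'$ be the Borel set of those $w\in\W$ whose uniform distance from $\mathcal{S}_n$ tends to zero. Our coupling shows that $W\in\W'$ almost-surely. For $w\in\W'$, choose the nearest element of $\mathcal{S}_n$, breaking ties by a fixed ordering. Applied to these trees, Theorem \ref{quenched} exhibits $(w,u)\mapsto(\tilde{\T},\tilde{\mu},\tilde{\bP}^\T_\rho)$ as a pointwise limit of Borel maps on $\W'\times\mathcal{U}$. Hence this map is Borel, and $\mathbb{P}$ is well-defined.

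Finally, write $(K_n,\nu_n,\mathbf{Q}_n):=\Theta_n(\tilde{\T}_n,\tilde{\mu}_n,\tilde{\bP}^{\T_n}_\rho)$. By Theorem \ref{quenched}, almost-surely,
\[\delta_{K_n}\otimes\delta_{\nu_n}\otimes\mathbf{Q}_n\rightarrow\delta_{\tilde{\T}}\otimes\delta_{\tilde{\mu}}\otimes\tilde{\bP}^\T_\rho\]
weakly. The expectations of these random measures are $\mathbb{P}_n\circ\Theta_n^{-1}$ and $\mathbb{P}$, respectively. Integrating a bounded continuous function and applying bounded convergence completes the proof.
\end{proof}

\end{document}
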